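\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\let\doendproof\endproof\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\vW}{v_\mathrm{W}}
\newcommand{\vS}{v_\mathrm{S}}
\newcommand{\vE}{v_\mathrm{E}}
\newcommand{\vN}{v_\mathrm{N}}
\newcommand{\on}{\mathbin{/}}
\newcommand{\rect}[6]{\draw[fill=#1] (#2,#3) rectangle (#4,#5);
  \node at ({(#2+#4)/2},{(#3+#5)/2}) {\footnotesize $#6$};}

\title{Recognizing Graphs with a Sliceable Rectangular Dual Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Recognizing Graphs with a Sliceable Rectangular Dual}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A rectangular dual represents a graph by the contacts in a dissection of a
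rectangle into rectangles. It is \emph{sliceable} if the dissection can be
produced by recursively cutting rectangles into two. It has been known since
the 1980s that some graphs have rectangular duals but no sliceable one. Whether
the graphs with a sliceable dual can be recognized efficiently has remained
open.

We show that this problem is NP-complete, whether or not the embedding and the
four corners are prescribed. The reduction is based on barriers that no cut
can cross and on a system of difference constraints along the boundary path of
a clause. A second system of difference constraints leads to an algorithm that
takes $2^{\Oh(\sqrt n\log n)}$ time for graphs with $n$ vertices. Under the
exponential time hypothesis, this is optimal up to the logarithm in the
exponent.
\end{abstract}

\section{Introduction}

A \emph{dissection} is a partition of an axis-aligned rectangle into finitely
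many axis-aligned rectangles, no four of which meet in a point. Its
\emph{contact graph} has a vertex for each rectangle and an edge for each pair
of touching rectangles. In floor-planning and in cartography, one is given the
graph and looks for the dissection. Often the dissection should also have a
simple recursive structure, since this makes later steps such as area
optimization tractable~\cite{Ott82,Sto83}. We determine how hard it is to meet
both requirements.

\paragraph{Rectangular duals.}
A dissection with contact graph $G$ is a \emph{rectangular dual} of~$G$. One
usually assumes that $G$ is a \emph{properly-triangulated planar (PTP)} graph:
it is plane, its inner faces are triangles, it has no separating triangle, and
its outer face is a 4-cycle $\vW,\vS,\vE,\vN$. These four \emph{outer} vertices
are drawn to the left of, below, to the right of, and above the \emph{inner}
vertices. Every PTP graph has a rectangular dual~\cite{KK85}.

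The combinatorial type of a rectangular dual is recorded by its \emph{regular
edge labeling (REL)}. For each inner edge $uv$, the REL tells whether $v$
touches the left, bottom, right, or top side of~$u$; then $u$ touches the
opposite side of~$v$. Around each inner vertex, these four types form four
non-empty blocks in counterclockwise order, and at the outer vertices the types
are prescribed. Kant and He~\cite{KH97} showed that every labeling with these
properties can be turned into a rectangular dual in linear time.

\paragraph{Sliceable rectangular duals.}
A dissection is \emph{sliceable} if it is a single rectangle or if a horizontal
or vertical segment splits it into two sliceable dissections. Such dissections
are also called slicing floorplans or guillotine rectangulations. Sur-Kolay and
Bhattacharya~\cite{SB88} showed in 1988 that a graph with a rectangular dual
need not have a sliceable one. Yeap and Sarrafzadeh~\cite{YS95} proved that a
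sliceable dual exists if the inner vertices induce no separating 4-cycle; see
also Dasgupta and Sur-Kolay~\cite{DS01}. Kusters and Speckmann~\cite{KS15}
settled the case of exactly one separating 4-cycle.

Eppstein and Mumford~\cite{EM09} asked whether the general problem can be
solved in polynomial time. More recently, Felsner, Nathenson, and
T\'oth~\cite{FNT21} proved that the sliceable dissections are exactly the
\emph{weakly aspect ratio universal} ones, that is, those that can realize any
aspect ratios while keeping the contacts between their maximal segments. They
gave a quadratic-time recognition algorithm for the graphs with a dual that is
both sliceable and one-sided, and they again posed the complexity of
recognizing the graphs with a sliceable dual as an open problem.

\paragraph{Difference constraints.}
A \emph{system of difference constraints (SDC)} consists of inequalities of the
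form $t-t'\le k$, where $t$ and $t'$ are variables and $k$ is a constant. Such
systems appear in the work of Chaplick, Kindermann, Klawitter, Rutter, and
Wolff~\cite{CKKRW21} on extending partial rectangular duals. They observed
that, once the contact orientations are fixed, the remaining geometric question
is an SDC. They also showed that the part of a dual between fixed rectangles is
governed by the paths along its boundary. Like them, we use SDCs, but for quantities
other than coordinates, namely for the times at which contacts are cut and for
the directions of contacts along a boundary path. Our input has no fixed
rectangles, but the first cut in our reduction plays a similar role.

\paragraph{Contribution and outline.}
We begin with an SDC that expresses sliceability for a given REL and use it to
obtain a subexponential algorithm; see Section~\ref{sec:sdc}. In
Section~\ref{sec:construction}, we introduce barriers and build a PTP graph
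$G_\varphi$ from a planar formula~$\varphi$. We then show that a sliceable dual
of $G_\varphi$ yields a satisfying assignment of~$\varphi$
(Section~\ref{sec:assignment}) and vice versa (Section~\ref{sec:dual}).
Together, this gives the following result, where ETH stands for the exponential
time hypothesis.

\newcommand{\thmtext}{It is NP-complete to decide whether a PTP graph has a
sliceable rectangular dual. For graphs with $n$ vertices, the problem can be
solved in $2^{\Oh(\sqrt n\log n)}$ time but, unless the ETH fails, not in
$2^{o(\sqrt n)}$ time.}
\begin{theorem}\label{thm:main}
\thmtext
\end{theorem}

\section{Difference Constraints}\label{sec:sdc}

In this section, we fix our notation and prove the upper bounds of
Theorem~\ref{thm:main}.

Let $\R$ be a rectangular dual of a PTP graph~$G$. We identify each vertex with
its rectangle and each edge $uv$ with the segment shared by $u$ and $v$, which
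we call a \emph{wall}. Each inner face of $G$ corresponds to a point where
three rectangles meet, which we call a \emph{junction}. Two of the three
rectangles have a corner at the junction; the third one is \emph{flat} there.
An inner vertex of degree $k$ is flat at exactly $k-4$ junctions. In
particular, an inner vertex of degree~4 has exactly one neighbor on each side.

A \emph{box} is a rectangle that is a union of rectangles of~$\R$. A \emph{cut}
of a box is a segment that consists of walls and splits the box into two boxes.
The inner vertices form a box, the \emph{core}. If $\R$ is sliceable, then so
is its core, as we can restrict all cuts to it. Conversely, we can complete a
sliceable core to a sliceable dual by attaching first $\vN$ and $\vS$ and then
$\vW$ and~$\vE$. Hence we only ever slice the core.

Our SDC has a variable $t_{uv}$ for each edge between two inner vertices. For
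each junction of three inner vertices $u,v,w$, where $v$ is flat, we require
\begin{equation}\label{eq:time}
  t_{uv}-t_{vw}=0 \qquad\text{and}\qquad t_{uw}-t_{uv}\ge 1 .
\end{equation}
The flat vertex is the one whose two walls are parallel, so the system depends
only on the REL of~$\R$.

\begin{lemma}\label{lem:sdc}
The core of $\R$ is sliceable if and only if \eqref{eq:time} has a solution
with values in $\{1,\dots,n\}$.
\end{lemma}
\begin{proof}
Given a recursive slicing, let $t_{uv}$ be the recursion depth of the cut that
separates $u$ from~$v$. The first cut that separates two of the rectangles at a
junction passes through the junction. It thus contains the two walls of the
flat rectangle, and the third wall is cut later. Hence \eqref{eq:time} holds.

Conversely, take a solution and a box in the core with at least two rectangles.
Among the walls in its interior, choose one of minimum value, and extend it to
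a maximal segment of walls in the box. All walls of this segment have the same
value. If the segment ended at a junction in the interior of the box, the other
two walls there would have a smaller value. So the segment is a cut, and we can
recurse.
\end{proof}

\begin{theorem}\label{thm:algorithm}
Deciding whether a PTP graph with $n$ vertices has a sliceable rectangular dual
is in NP and takes $2^{\Oh(\sqrt n\log n)}$ time. This bound includes the
construction of such a dual if there is one.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sdc}, a REL together with a solution of~\eqref{eq:time} is a
certificate. To search for it, we make the REL conditions local. Number the
four types $0,\dots,3$ counterclockwise. Let $e_1,\dots,e_m$ be the edges at an
inner vertex in counterclockwise order. Their types form four non-empty blocks
in the correct order if and only if they are the residues modulo~4 of integers
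$k_1,\dots,k_m\in\{0,\dots,7\}$ with $0\le k_{i+1}-k_i\le1$ for $i=1,\dots,m$,
where $k_{m+1}=k_1+4$.

We thus have to give each inner edge one of $\Oh(n)$ labels, consisting of its
type, its $t$-value, and at most two such integers. Each constraint involves
only edges of one inner face. The graph that joins two edges if they share an
inner face is planar and has $\Oh(n)$ vertices. By the planar separator
theorem~\cite{LT79}, we can compute a tree decomposition of it of width
$\Oh(\sqrt n)$. Dynamic programming over all labelings of the bags takes
$n^{\Oh(\sqrt n)}$ time. Finally, we realize the REL as in~\cite{KH97}.
\end{proof}

\section{Construction}\label{sec:construction}

We now describe the reduction. Its idea is to confine the first cut to a narrow
channel from $\vW$ to~$\vE$. The cut weaves through the vertices of the
channel, and its route encodes a truth assignment. We first explain the
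barriers that bound the channel.

\paragraph{Barriers.}
Let $T$ be a plane graph with outer cycle $\vW,\vS,\vE,\vN$ and triangular
inner faces, whose inner vertices are colored black and white. An edge is
\emph{mixed} if it has a black and a white endpoint. A face is \emph{mixed} if
it has three inner vertices and both colors occur. We write $(x;y,y')$ for a
mixed face in which $y$ and $y'$ have the same color, which may be black or
white. We obtain the graph $G(T)$ from $T$ as follows; see
Fig.~\ref{fig:gadget}. The new vertices have no color.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item Subdivide each mixed edge $xy$ by a vertex $w(x,y)$, its \emph{rung}.
\item In each mixed face $(x;y,y')$ with rungs $w=w(x,y)$ and $w'=w(x,y')$,
  insert a triangle $u,u',s$. Join $u$ to $x,w,y$, join $u'$ to $x,w',y'$, and
  join $s$ to $y,y'$.
\item In each face with a mixed edge and an outer vertex, join the rung to the
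  outer vertex.
\end{enumerate}
We call the eight vertices and nine faces in (G2) the \emph{gadget}
$(x;y,y')$. The vertices $w,w',s$ have degree~4, and $u,u'$ have degree~5. The
\emph{tracks} of $x$, $y$, and $y'$ in the gadget are the sequences of walls
\[
 (wx,\,ux,\,u'x,\,w'x),\qquad (wy,\,uy,\,sy,\,yy'),\qquad
 (w'y',\,u'y',\,sy',\,yy').
\]

\begin{figure}[tb]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=5.5mm}]
\node (x) at (0,2.8) {$x$};
\node (y) at (-2.6,0) {$y$};   \node (yp) at (2.6,0) {$y'$};
\node (w) at (-1.8,1.7) {$w$}; \node (wp) at (1.8,1.7) {$w'$};
\node (u) at (-.6,1.4) {$u$};  \node (up) at (.6,1.4) {$u'$};
\node (s) at (0,.6) {$s$};
\draw (x)--(w)--(y)--(yp)--(wp)--(x) (u)--(up)--(s)--(u)
 (u)--(x) (u)--(w) (u)--(y) (up)--(x) (up)--(wp) (up)--(yp) (s)--(y) (s)--(yp);
\end{tikzpicture}
\caption{The gadget that replaces a mixed face $(x;y,y')$.}
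\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:track}
In a rectangular dual of $G(T)$, let $\sigma$ be a cut of some box that does
not end at any of the nine junctions of a given gadget. Then each wall of the
gadget that lies in $\sigma$ belongs to a track that lies entirely in~$\sigma$.
\end{lemma}
\begin{proof}
Where $\sigma$ passes through a junction, it contains the two walls of the flat
rectangle. The vertices $w,w',s$ are never flat, and $u,u'$ are flat only once.
If $\sigma$ contained $uw$ or $us$, then $u$ would be flat at both ends of this
wall. So $\sigma$ contains neither, and likewise neither $u'w'$ nor $u's$. It
does not contain $uu'$, as it could not continue at the junction of $u,u',s$.
It cannot contain both $sy$ and $sy'$, as $s$ is not flat. The only remaining
ways to pass through junctions are those along the three tracks.
\end{proof}

\paragraph{The formula.}
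We reduce from \textsc{Planar Monotone Rectilinear 3-Sat}. An instance is a
formula $\varphi$ with at most three literals per clause, together with a
crossing-free drawing. The variables are disjoint segments on the x-axis. Each
clause is a horizontal segment that is joined to its variables by vertical
\emph{legs}. The clauses above the axis contain only positive literals, those
below only negative ones. De Berg and Khosravi~\cite{dBK12} showed that
deciding satisfiability is NP-complete. Unless the ETH fails, it is not
possible in $2^{o(\sqrt m)}$ time, where $m$ is the number of variables plus
clauses; this bound is due to Bentert, Fomin, and Golovach, as stated
in~\cite{KMMMS26}.

By duplicating legs, we ensure that each clause has exactly three. For two
clauses on the same side, either all legs of one are to the left of all legs of
the other, or one is \emph{nested} between two consecutive legs of the other.
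We list the legs variable by variable, from left to right. For each variable,
we list first its negative and then its positive legs, both from left to right.
Between consecutive variables we insert a \emph{reset}. Let $M$ be the total
number of \emph{items}, that is, of legs and resets. We now define a colored
graph~$T_\varphi$.

\paragraph{White vertices.}
The \emph{spine} is a horizontal path $v_1,\dots,v_L$ with $L=10M$. The $k$-th
item owns $v_{10k-9},\dots,v_{10k}$, which we refer to by their
\emph{positions} $1,\dots,10$. An \emph{apex} above or below a spine edge is a
new vertex on that side, adjacent to both endpoints.
\begin{itemize}
\item For a positive leg, let $d,a,b,h$ be the vertices at positions $4,5,6,7$,
  and add an apex $c$ above~$ab$.
\item For a negative leg, let $d,a,b,h$ be the vertices at positions $6,5,4,3$,
  and add an apex $c$ below~$ab$.
\item For a reset, add one apex above the edge between positions 3 and 4, and
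  one above the edge between positions 6 and~7.
\end{itemize}
We add the edges $\vW v_1$ and $v_L\vE$ and four \emph{corner vertices}: $p$
with neighbors $\vW,\vN,v_1$; $q$ with neighbors $\vW,\vS,v_1$; $p'$ with
neighbors $\vE,\vN,v_L$; and $q'$ with neighbors $\vE,\vS,v_L$. All inner
vertices so far are white. Their upper boundary path $P^+$ leads from $p$ to
$p'$ along the spine, making a detour through each upper apex. The lower
boundary path $P^-$ from $q'$ to $q$ visits the lower apexes instead.

\paragraph{Black vertices.}
We describe the part between $P^+$ and~$\vN$. The part between $P^-$ and $\vS$
is built from the negative clauses in the same way, after a rotation by
$180^\circ$.

Each edge of $P^+$ gets a black vertex adjacent to both of its endpoints. Some
vertices $y$ of $P^+$ also get an \emph{extra} black neighbor, which is placed
between the black vertices of the two edges at~$y$. These are the vertices $a$
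and $h$ of every positive leg, the vertex $d$ of the first leg of every positive
clause, and the vertex $b$ of its third leg. We join all these black vertices
from left to right to form a path, the \emph{row}. This triangulates the region
between $P^+$ and the row.

For a leg, $P^+$ contains the subpath $d,a,c,b,h$. We use the following names.
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|cccccc}
row vertex & $r^-$ & $x_1$ & $x_2$ & $x_3$ & $x_4$ & $r^+$\\ \hline
belongs to & edge entering $d$ & $da$ & $a$ (extra) & $ac$ & $cb$ & $bh$
\end{tabular}
\end{center}
For a clause, let $f_1$ be the extra neighbor of $d$ in its first leg, let $f_3$
be the extra neighbor of $b$ in its third leg, and let $f_2,z_1,z_2$ be new
black vertices.

We maintain the upper boundary path of the black vertices, the \emph{contour},
which initially is the row. We process each clause after those nested in it,
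and we draw all new edges above the contour. First, for $i=1,2,3$, we make
$f_i$ adjacent to the vertices $x_1,\dots,x_4$ of the $i$-th leg. Now
$f_1,f_2,f_3$ lie on the contour. Second, for $i=1,2$, we join $z_i$ to all
vertices of the contour from $f_i$ to $f_{i+1}$, and then add the edge
$f_if_{i+1}$. After the last clause, we join $\vN$ to the entire contour.

This completes $T_\varphi$. We set $G_\varphi=G(T_\varphi)$.

\begin{lemma}\label{lem:ptp}
The graph $G_\varphi$ is a PTP graph with $\Oh(M)$ vertices.
\end{lemma}
\begin{proof}
The size bound is clear, and all inner faces are triangles. The neighbors of
each vertex added in (G1) or (G2) form an induced cycle, so each triangle
through such a vertex is a face. Any other triangle is a triangle of $T_\varphi$
without mixed edges. If it has no black vertex, it is a face at an apex or at a
corner vertex. Otherwise it was created on top of a contour. The contour is
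always an induced path, and $z_i$ is the only common neighbor of $f_i$ and
$f_{i+1}$ when their edge is added. Hence these triangles are faces, too.
\end{proof}

\section{Finding a Truth Assignment}\label{sec:assignment}

Throughout this section, we fix a rectangular dual of $G_\varphi$ and a
recursive slicing of its core. Let $\sigma$ be the first cut. We show that
$\sigma$ stays in the channel and then read off an assignment from it.

\begin{lemma}\label{lem:first}
The cut $\sigma$ is horizontal. All vertices embedded above $P^+$ lie
above~$\sigma$, and no edge of $P^+$ has both endpoints below~$\sigma$. The
symmetric statements hold for~$P^-$.
\end{lemma}
\begin{proof}
Call a wall \emph{white} if both its rectangles are white. Suppose that $\sigma$
contains a white wall, and follow $\sigma$ from there in either direction. At
the next junction, $\sigma$ ends on $\vW$ or $\vE$, or continues with a white
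wall, or enters a gadget. Note that $\sigma$ ends at no junction of a gadget. In
the last case, Lemma~\ref{lem:track} thus shows that $\sigma$ follows the tracks
of one white vertex $y$ through consecutive gadgets. It does so until it reaches
another white wall of $y$ or a junction created in (G3). The latter is possible
only if $y$ is a corner vertex. Hence every wall of $\sigma$ has a white
rectangle, and if $\sigma$ ends on $\vN$ or $\vS$, then it contains a white wall
of a corner vertex.

A vertical cut would separate $v_1$ from $v_L$, so it would contain a white wall
and therefore one of $pv_1$, $qv_1$, $p'v_L$, $q'v_L$. But these four walls end
on $\vW$ or $\vE$ and are horizontal. Thus $\sigma$ is horizontal. It starts
with $pv_1$ or $qv_1$, so each of its walls has a white rectangle.

Each vertex embedded above $P^+$ is connected to $\vN$ by a path without white
vertices and hence lies above~$\sigma$. Finally, let $yy'$ be an edge of $P^+$,
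and let $s$ be the vertex of degree~4 in the gadget above it. If $y$ and $y'$
were both below $\sigma$, then $\sigma$ would contain $sy$ and $sy'$, and $s$
would be flat.
\end{proof}

We call a white vertex \emph{high} if it lies above $\sigma$ and \emph{low}
otherwise. A positive leg is \emph{active} if its vertex $a$ is high, and a
negative leg is \emph{active} if its vertex $a$ is low. Active legs will stand
for false literals.

Consider an active positive leg. The edges $da$ and $ab$ belong to $P^-$, so $d$
and $b$ are low. Since $cb$ belongs to $P^+$, the apex $c$ is high. Note also
that if a row vertex $x$ is adjacent in $T_\varphi$ to a low vertex $y$ of
$P^+$, then the rung $w(x,y)$ stands on $\sigma$, and its top side lies in the
bottom side of~$x$.

\begin{lemma}\label{lem:window}
If the $i$-th leg of a positive clause is active, then the four walls
$f_ix_1,\dots,f_ix_4$ do not all lie in the bottom side of~$f_i$.
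\end{lemma}
\begin{proof}
Suppose that they do. Let $\sigma$ be at height~0 and the bottom side of $f_i$
at height~$H$. Then $x_1,\dots,x_4$ appear from left to right and have their top
sides at height~$H$. The walls $x_1x_2$, $x_2x_3$, $x_3x_4$ are vertical with
upper ends at height~$H$. The wall $ac$ is vertical, has its lower end on
$\sigma$, and has $a$ on its left.

Going counterclockwise around $x_1$, we meet $w(x_1,d)$ on the bottom side, then
$w(x_1,a)$, and then $x_2$ on the right side. Going counterclockwise around
$x_4$, we meet $x_3$ on the left side, then $w(x_4,c)$, and then $w(x_4,b)$ on
the bottom side. Therefore,
\begin{equation}\label{eq:sides}
\begin{split}
&w(x_1,a)\text{ does not touch the left side of }x_1,\text{ and}\\
&w(x_4,c)\text{ does not touch the right side of }x_4.
\end{split}
\end{equation}

Consider the gadgets $(a;x_2,x_3)$ and $(x_3;a,c)$, which share the rung
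$w(x_3,a)$. Let $\tau$ be the first cut that separates two of their vertices.
The box split by $\tau$ contains all their rectangles. Hence $\tau$ ends at none
of their junctions, and by Lemma~\ref{lem:track} it contains one of their
tracks. The track of $a$ in the first gadget leads to the track of $a$ in the
second, and the track of $x_3$ in the second leads to the track of $x_3$ in the
first. So $\tau$ contains $x_2x_3$ or~$ac$, and it is vertical. As the box
contains $a$ and $x_2$, the cut $\tau$ covers all heights from 0 to~$H$.

Suppose that $\tau$ contains $x_2x_3$, and follow it downwards. It runs along
the tracks of $x_2$ into the gadget $(a;x_1,x_2)$, or along the tracks of $x_3$
into the gadget $(c;x_3,x_4)$. All rectangles of these gadgets lie above
$\sigma$. Their junctions thus have positive height, and $\tau$ does not stop
there. As in Lemma~\ref{lem:track}, it has to continue along the track to
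$x_1x_2$ or $x_3x_4$. This is impossible, since these walls reach up to
height~$H$.

So $\tau$ contains $ac$, with $a$ on its left and $c$ on its right. If it
contains the track of $a$, then it contains the wall between $a$ and $w(x_2,a)$.
The left side of $x_2$, and with it the right side of $x_1$, is then strictly to
the right of~$\tau$. As $x_1$ lies between the heights 0 and $H$, all of $x_1$
is to the right of~$\tau$. The rung $w(x_1,a)$ has one side in $a$ and the
opposite side in $x_1$, so it touches the left side of~$x_1$. This
contradicts~\eqref{eq:sides}. Otherwise $\tau$ contains the wall between $c$ and
$w(x_3,c)$. Now the right side of $x_3$ is strictly to the left of $\tau$, and
so $x_4$ lies to the left of~$\tau$. Hence $w(x_4,c)$ touches the right side of
$x_4$, again contradicting~\eqref{eq:sides}.
\end{proof}

Next, we follow the lower boundary of $f_1,f_2,f_3$ and count its turns, as is
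customary for orthogonal drawings~\cite{Tam87}. This yields our second SDC.

\begin{lemma}\label{lem:clause}
Every clause has a leg that is not active.
\end{lemma}
\begin{proof}
By symmetry, consider a positive clause, and suppose that its three legs are
active. Let $w_1=w(f_1,d)$ and $w_3=w(f_3,b)$ be the rungs at its first and
third leg; both stand on~$\sigma$. Let $\Pi$ be the path of walls that runs
counterclockwise along $f_1$ from $f_1w_1$ to $f_1z_1$, then along $f_2$ from
$f_2z_1$ to $f_2z_2$, and then along $f_3$ from $f_3z_2$ to $f_3w_3$. It has the
rectangles $f_i$ on its left, lies strictly above $\sigma$, and contains the
walls $f_ix_1,\dots,f_ix_4$ of the $i$-th leg consecutively. Its first and last
walls point to the right.

For a wall $e$ of $\Pi$, let $\theta(e)$ be the number of left turns minus the
number of right turns that $\Pi$ makes before~$e$. The left side of $w_1$, the
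path $\Pi$, the right side of $w_3$, and a part of $\sigma$ bound a simple
polygon above~$\sigma$. The vertex $f_1$ is outside this polygon, as it is
connected to $\vN$ by a path of $G_\varphi$ that uses none of these walls. So we
traverse the polygon clockwise, and right turns outnumber left turns by four.
We turn right at the four ends of the two rung sides. Hence $\theta(f_3w_3)=0$.

While $\Pi$ runs along one rectangle $f_i$, it goes straight or turns left, so
$\theta$ does not decrease. From $f_iz_i$ to $f_{i+1}z_i$, it decreases by at
most~1. For the $i$-th leg, let $\alpha_i=\theta(f_ix_1)$ and
$\beta_i=\theta(f_ix_4)$. We have shown that
\begin{equation}\label{eq:turns}
 \alpha_1\ge0,\qquad \beta_i-\alpha_i\ge0,\qquad
 \alpha_{i+1}-\beta_i\ge-1,\qquad \beta_3\le0 .
\end{equation}
If $\alpha_i=\beta_i=0$, then all four walls $f_ix_1,\dots,f_ix_4$ point to the
right and thus lie in the bottom side of~$f_i$. Lemma~\ref{lem:window} excludes
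this. So $\alpha_i\ge0$ implies $\beta_i\ge1$, which in turn implies
$\alpha_{i+1}\ge0$. Starting from $\alpha_1\ge0$, we arrive at $\beta_3\ge1$,
contradicting~\eqref{eq:turns}.
\end{proof}

\begin{theorem}\label{thm:sound}
If $G_\varphi$ has a sliceable rectangular dual, then $\varphi$ is satisfiable.
\end{theorem}
\begin{proof}
Consider the part of the spine owned by the legs of one variable. There, an edge
$v_kv_{k+1}$ has no lower apex if $k$ is odd and no upper apex if $k$ is even.
It thus belongs to $P^-$ in the first case and to $P^+$ in the second. By
Lemma~\ref{lem:first}, if $k$ is odd and $v_k$ is high, then $v_{k+1}$ is low
and $v_{k+2}$ is high. The vertices $a$ of all legs have odd indices, and the
negative legs come first. Hence, if a negative leg of the variable is not
active, then all its positive legs are active.

We set a variable to false if one of its negative legs is not active, and to
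true otherwise. Then every leg that is not active belongs to a true literal. By
Lemma~\ref{lem:clause}, all clauses are satisfied.
\end{proof}

\section{Finding a Sliceable Dual}\label{sec:dual}

For the converse, we proceed in two steps. We first show that the gadgets can be
inserted into any suitable drawing of $T$, and then we construct such a drawing
of~$T_\varphi$.

Choose some mixed edges of $T$ such that each lies between two mixed faces and
no two share a face. Subdivide each chosen edge by an uncolored vertex $g$, a
\emph{spacer}, and join $g$ to the third vertices of the two faces. A sliceable
rectangular dual of the resulting graph is a \emph{sketch} of $T$ if it has the
following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item Each wall between a black and a white rectangle is an entire side of one
  of them.
\item If a spacer $g$ subdivides the edge $xy$ of a mixed face $(x;y,y')$, then
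  $x$ is flat at the junction of $g,x,y'$.
\end{enumerate}
Property (S1) is a local form of the one-sidedness studied by Eppstein et
al.~\cite{EMSV12}.

\begin{lemma}\label{lem:sketch}
If $T$ has a sketch, then $G(T)$ has a sliceable rectangular dual.
\end{lemma}
\begin{proof}
We repeatedly cut a single rectangle into two, which keeps the dissection
sliceable. First, we process the walls between black and white rectangles in any
order. For each, we choose a rectangle as in (S1) and cut a thin \emph{strip}
off that side. The thicknesses are distinct and much smaller than all walls.
This removes all contacts between black and white rectangles and no others.
Second, we create the vertices $u,u',s$ of each mixed face $(x;y,y')$; see
Fig.~\ref{fig:strips}. There are three cases.

\emph{(a) The face has no spacer, and $x$ is flat at its junction.} The two
strips were then cut off $y$ and $y'$, and they meet end to end along~$x$. Say
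the strip of $xy'$ is the thicker one. We cut two short pieces off its end. The
second piece is~$u'$. We split the first piece parallel to the strip into $u$,
which touches $x$, and $s$, such that $u$ is thicker than the other strip.

\emph{(b) The face has no spacer, and $x$ has a corner at its junction.} The two
strips then form an L around this corner. One of them, say that of $xy$,
contains the bend of the L, and the other one ends on its long side. From the
first strip we cut off $s$ and then $u$, such that the end of the second strip
touches both of them and nothing else. From the second strip we cut off~$u'$.

\emph{(c) A spacer $g$ subdivides $xy$.} We cut $g$ into five parallel pieces,
each touching $x$ and~$y$. The middle piece is $w(x,y)$, and each of the two
faces at $xy$ uses the two pieces on its side. The inner one of these is~$u$. We
split the outer one into $u'$, which touches $x$, and $s$, which touches~$y$. By
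(S2), the strip of $xy'$ was cut off $y'$ and ends on~$g$. We make $u'$ long
enough to touch both this strip and~$y'$.

What remains of each strip is the rung of its edge. In all three cases, $u,u',s$
have exactly the neighbors required by~(G2). In a face with a mixed edge and an
outer vertex, the outer vertex is flat. The strip thus ends on it, as required
by~(G3).
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}
\begin{scope}
\rect{white}{0}{1.5}{3}{2}{x}\rect{white}{0}{0}{1.2}{1.2}{y}
\rect{white}{1.2}{0}{3}{.6}{y'}\rect{blue!12}{0}{1.2}{1.2}{1.5}{w}
\rect{blue!12}{1.2}{1}{1.7}{1.5}{u}\rect{blue!12}{1.2}{.6}{1.7}{1}{s}
\rect{blue!12}{1.7}{.6}{2.2}{1.5}{u'}\rect{blue!12}{2.2}{.6}{3}{1.5}{w'}
\node at (1.5,-.3) {(a)};
\end{scope}
\begin{scope}[xshift=4cm]
\rect{white}{0}{0}{.5}{2}{y}\rect{white}{.5}{0}{3}{.4}{y'}
\rect{white}{1}{1.1}{3}{2}{x}\rect{blue!12}{.5}{.4}{1}{.75}{s}
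\rect{blue!12}{.5}{.75}{1}{1.45}{u}\rect{blue!12}{.5}{1.45}{1}{2}{w}
\rect{blue!12}{1}{.4}{1.7}{1.1}{u'}\rect{blue!12}{1.7}{.4}{3}{1.1}{w'}
\node at (1.5,-.3) {(b)};
\end{scope}
\begin{scope}[xshift=8cm]
\rect{white}{0}{1.6}{3}{2}{x}\rect{white}{0}{0}{3}{.4}{y}
\rect{white}{1.8}{.4}{3}{1.25}{y'}\rect{blue!12}{0}{.4}{.6}{1.6}{w}
\rect{blue!12}{.6}{.4}{1.2}{1.6}{u}\rect{blue!12}{1.2}{.9}{1.8}{1.6}{u'}
\rect{blue!12}{1.2}{.4}{1.8}{.9}{s}\rect{blue!12}{1.8}{1.25}{3}{1.6}{w'}
\node at (1.5,-.3) {(c)};
\end{scope}
\end{tikzpicture}
\caption{Inserting a gadget into a sketch.}
\label{fig:strips}
\end{figure}

We describe sliceable dissections by expressions. In $A\mid B$, the dissection
$A$ is to the left of~$B$, and in $A\on B$, it is on top of~$B$. Applying an
increasing map to the coordinates of $A$ along the common side changes no
contacts within~$A$. We can thus interleave the rectangles of $A$ and $B$ along
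this side in any way. In other words, we can realize any \emph{ladder}, that is,
any triangulation of the region between these two sequences of rectangles by
edges from one sequence to the other. If one sequence has length~1, there is no
choice.

\begin{theorem}\label{thm:complete}
If $\varphi$ is satisfiable, then $G_\varphi$ has a sliceable rectangular dual.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sketch}, it suffices to construct a sketch of~$T_\varphi$. Fix
a satisfying assignment. In the legs of a false variable, we declare the spine
vertices of odd index high and those of even index low. For a true variable, we
do the opposite. In a reset, positions 1--3 follow the previous variable,
positions 7--10 follow the next one, positions 4 and 6 are low, and position 5
is high. The upper apexes and $p,p'$ are high; the lower apexes and $q,q'$ are
low.

Then a leg is active if and only if its literal is false. On $P^+$, there are no
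two consecutive low vertices and no three consecutive high vertices, and
symmetrically for~$P^-$. In an active positive leg, $a,c,h$ are high and $d,b$
are low. In any other positive leg, $d,c,b$ are high and $a,h$ are low. We
construct the \emph{upper half}, which consists of the high vertices and the
black vertices above~$P^+$. The lower half is obtained in the same way after a
rotation by $180^\circ$.

\smallskip\noindent\emph{Columns.}
A row vertex is \emph{ordinary} if it is none of the vertices
$x_1,\dots,x_4,f_1,f_3$. Each ordinary row vertex $r$ gets a \emph{column}, given
by the first of the following rules that applies.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item If $r$ belongs to $pv_1$, take $p\mid r$ if $v_1$ is low, and
  $(p\mid r)\on v_1$ if $v_1$ is high. For $v_Lp'$, take the mirror images.
\item If $r$ belongs to an edge $yy'$ with two high endpoints, take
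  $r\on(y\mid y')$.
\item If $r$ belongs to an edge $yy'$, where $y'$ is high, has no extra
  neighbor, and lies between two low vertices on $P^+$, take $r\on(g\mid y')$.
  Here $g$ is a spacer on the edge~$ry$.
\item If $r$ is the extra neighbor of a high vertex $h$, take $r\on h$.
\item Otherwise, take $r$ alone.
\end{enumerate}
In (C2) and (C3), $y$ is the left endpoint. Observe that a row vertex next to one
of type (C2), (C3), or (C4) is of type~(C5), with one exception: if $y'=d$ in
(C3), then the next row vertex is $x_1$. The same holds next to (C1) if $v_1$,
respectively $v_L$, is high. So two consecutive columns always have a single
rectangle on one side of their common boundary, and this gives exactly the
required contacts. The vertex $r^+$ of a leg is always of type~(C5). The vertex
$r^-$ is of type (C3) in a second or third leg that is not active, and of type
(C5) otherwise.

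\begin{figure}[tb]
\centering
\begin{tikzpicture}
\begin{scope}
\rect{black!20}{0}{0}{.6}{2}{x_1}\rect{black!20}{.6}{0}{1.2}{2}{x_2}
\rect{black!20}{1.2}{0}{1.8}{2}{x_3}\rect{black!20}{1.8}{1}{3}{2}{x_4}
\rect{white}{1.8}{0}{2.4}{1}{c}\rect{white}{2.4}{0}{3}{1}{b}
\node at (1.5,-.3) {$F_2$};
\end{scope}
\begin{scope}[xshift=4cm]
\rect{black!20}{0}{1.5}{3}{2}{x_4}\rect{black!20}{0}{1}{1.6}{1.5}{x_3}
\rect{black!20}{0}{.5}{.8}{1}{x_2}\rect{black!20}{0}{0}{.8}{.5}{x_1}
\rect{white}{.8}{0}{1.6}{1}{a}\rect{white}{1.6}{0}{2.4}{1.5}{c}
\rect{blue!12}{2.4}{0}{3}{1.5}{g}
\node at (1.5,-.3) {$K^+$};
\end{scope}
\begin{scope}[xshift=8cm]
\rect{black!20}{0}{1.5}{3}{2}{x_1}\rect{blue!12}{0}{0}{.6}{1.5}{g}
\rect{white}{.6}{0}{1.4}{1.5}{a}\rect{black!20}{1.4}{1}{3}{1.5}{x_2}
\rect{black!20}{1.4}{.5}{3}{1}{x_3}\rect{white}{1.4}{0}{2.2}{.5}{c}
\rect{black!20}{2.2}{0}{3}{.5}{x_4}
\node at (1.5,-.3) {$K^-$};
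\end{scope}
\end{tikzpicture}
\caption{Three ways to draw a leg. The rectangle $f_i$ lies above $F_2$, to the
left of $K^+$, and to the right of~$K^-$.}
\label{fig:legs}
\end{figure}

\smallskip\noindent\emph{Legs.}
Consider a clause, and choose $j$ such that its $j$-th leg is not active. If the
$i$-th leg is not active, we draw it as $F_i$, where
\begin{align*}
F_1&=d\mid x_1\mid x_2\mid x_3\mid \bigl(x_4\on(c\mid b)\bigr),\\
F_2&=x_1\mid x_2\mid x_3\mid \bigl(x_4\on(c\mid b)\bigr),\\
F_3&=x_1\mid x_2\mid x_3\mid (x_4\on c)\mid b.
\intertext{If it is active, we draw it as $K_i^+$ for $i<j$ and as $K_i^-$ for
$i>j$, where}
K_i^+&=x_4\on\Bigl(\bigl(x_3\on((x_2\on x_1)\mid a)\bigr)\mid c\mid g\Bigr),\\
K_i^-&=x_1\on\Bigl(g\mid a\mid\bigl(x_2\on x_3\on(c\mid x_4)\bigr)\Bigr);
\end{align*}
see Fig.~\ref{fig:legs}. The spacer $g$ subdivides $x_4b$ in $K_i^+$ and $x_1d$
in~$K_i^-$.

\smallskip\noindent\emph{Clauses.}
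We build a \emph{block} for each clause, nested clauses first. For $i=1,2$, let
$D_i$ consist of the columns and blocks between the $i$-th leg and the next one,
side by side. It begins with the column of $r^+$ and ends with the column
of~$r^-$. The block is $B_1\mid B_2\mid B_3$, where
\[
 Z_i=z_i\on\bigl(K_i^+\mid D_i\mid K_{i+1}^-\bigr)
 \qquad\text{and}\qquad
 B_i=f_i\on\bigl(Z_{i-1}\mid F_i\mid Z_i\bigr).
\]
In these expressions, we keep only the drawings $K^+$, $K^-$, and $F$ that were
chosen above. Moreover, $B_i$ contains $Z_{i-1}$ only if $1<i\le j$, and it
contains $Z_i$ only if $j\le i<3$. Thus every part is used exactly once. If
nothing remains below $f_i$, then $B_i=f_i$.

The horizontal cuts below $z_i$ and $f_i$ create only required contacts. If
$Z_{i-1}$ and $F_i$ both occur in $B_i$, then $x_1$ touches $z_{i-1}$, $r^-$, and
$d$, as it should. The single rectangle $r^+$ touches $x_4$ and $g$ of $K_i^+$,
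and $r^-$ touches $x_1$ and $g$ of~$K_i^-$. For the other vertical cuts, we
choose the following ladders. They are listed from top to bottom, the left
rectangle of each wall comes first, and the vertex names refer to the $i$-th
leg. The walls in brackets occur only for $i=2$.
\begin{center}
\small
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
cut & $i$-th leg & ladder\\ \hline
$B_i\mid B_{i+1}$, $i<j$ & active &
 $f_if_{i+1},\ f_iz_i,\ f_ix_4,\dots,f_ix_1,\ [z_{i-1}x_1,\ r^-x_1]$\\
 & not active & $f_if_{i+1},\ f_iz_i,\ x_4z_i,\ x_4r^+,\ br^+$\\
$B_{i-1}\mid B_i$, $i>j$ & active &
 $f_{i-1}f_i,\ z_{i-1}f_i,\ x_1f_i,\dots,x_4f_i,\ [x_4z_i,\ x_4r^+]$\\
 & not active & $f_{i-1}f_i,\ z_{i-1}f_i,\ z_{i-1}x_1,\ r^-x_1,\ dx_1$\\
$F_i\mid Z_i$, $j\le i<3$ & not active & $x_4z_i,\ x_4r^+,\ br^+$
\end{tabular}
\end{center}
These are exactly the edges within the block that were still missing. The top
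side of the block consists of $f_1,f_2,f_3$, which is its part of the contour.
Its left side consists of $f_1$, followed by $d$ if $d$ is high, and it touches
the single rectangle $r^-$ of the first leg. Likewise, its right side consists
of $f_3$, followed by $b$ if $b$ is high, and it touches $r^+$ of the third leg.
We obtain the upper half by placing the outermost blocks and columns side by
side. Its top side consists of $p$, the final contour, and~$p'$.

\smallskip\noindent\emph{Joining the halves.}
The rectangles along the bottom side of the upper half can be read off~$P^+$. We
replace each low vertex by its neighbors in the row, or by the spacers on these
edges, and we omit $p$ if $v_1$ is high and $p'$ if $v_L$ is high. These are
precisely the vertices of the upper half with a neighbor in the lower half, in
the order given by the embedding. The same holds for the lower half. Hence the
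edges between the halves form a ladder between these two sequences. We realize
it by a horizontal cut and attach the four outer vertices.

\smallskip\noindent\emph{Properties of a sketch.}
Each black rectangle on the cut between the halves has only one neighbor on the
other side, so (S1) holds there. In (C1), the wall $rv_1$ is a side of~$r$. In
$K_i^+$, the walls $x_1a$, $x_2a$, $x_3c$ are sides of their black rectangles,
and so are $x_2a$, $x_3a$, $x_4c$ in~$K_i^-$. Every other wall between a black
and a white rectangle is a side of the white one.

Each spacer in the upper half has a black rectangle on top and a low vertex
below. On one side, it touches a high vertex that lies under the same black
rectangle, so the black rectangle is flat there. On the other side, it touches a
row vertex of type (C5) that stands on the same low vertex, so the low vertex is
flat there. This is~(S2), and it also shows that no face contains two spacers.
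\end{proof}

The graph $G_\varphi$ can be built in polynomial time, and by
Lemma~\ref{lem:ptp} its size is linear in that of~$\varphi$.
Theorems~\ref{thm:algorithm}, \ref{thm:sound}, and~\ref{thm:complete} therefore
prove Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.} \textit{\thmtext}\medskip

A PTP graph is triconnected, so its faces are determined by the abstract graph.
In any rectangular dual, the only quadrilateral face must be the outer face. Up
to rotation and reflection, every rectangular dual of $G_\varphi$ is thus of the
form that we have considered. Together with the characterization of Felsner et
al.~\cite[Theorem~1]{FNT21}, this covers the version of the problem in which
nothing but the graph is given.

\begin{corollary}
It is NP-complete to decide whether an abstract graph is the contact graph of a
sliceable dissection or, equivalently, of a weakly aspect ratio universal
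dissection.
\end{corollary}

\section{Concluding Remarks}

We have shown that it is NP-complete to recognize the graphs with a sliceable
rectangular dual. This answers the question of Eppstein and Mumford~\cite{EM09}
and of Felsner et al.~\cite{FNT21}. For a fixed REL, sliceability is a system of
difference constraints, so all of the difficulty lies in choosing the contact
orientations. In our instances, it is already hard to choose the first cut.

Our bounds on the running time differ by a logarithmic factor in the exponent,
and we do not know which of them can be improved. The graphs $G_\varphi$ contain
vertices of large degree and linearly many separating 4-cycles. Does the problem
remain hard for bounded degree? In view of the results for at most one separating
4-cycle~\cite{YS95,KS15}, we also ask whether it is fixed-parameter tractable in
the number of such cycles.

\end{document}
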